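\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hyp}[1]{$\boldsymbol{(\mathcal H_{#1})}$}

\title{On soft discrete breathers throughout the phonon gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrete sine-Gordon equation on $\Z^d$ is shown to possess exponentially localized time-periodic solutions for every coupling constant allowed by the non-resonance condition. Their frequencies fill an open subset of full measure of the gap below the phonon band, and neither the coupling nor the amplitude is required to be small. The method also covers, in an explicit range of parameters, a class of non-even potentials which contains the Morse potential.
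\end{abstract}
\maketitle

\section{Introduction}

It is well known that lattices of anharmonic oscillators can carry \emph{discrete breathers}, that is, motions which are periodic in time and localized in space (see the surveys \cite{A,FG}). The basic model is the Klein-Gordon lattice
\begin{equation}\label{kg}
\ddot q_n+V'(q_n)=\kappa(\Delta q)_n,\qquad n\in\Z^d,\qquad (\Delta q)_n:=\sum_{m\sim n}(q_m-q_n),
\end{equation}
where $\kappa>0$, the sum runs over the nearest neighbours of $n$, and $V$ has a minimum at the origin with $V''(0)=1$. The frequencies of linear waves fill the \emph{phonon band}
$$
[1,\omega_+],\qquad \omega_+:=\sqrt{1+4d\kappa},
$$
and a breather of frequency $\omega$ is expected only if its harmonics avoid this band. Two standard examples are the sine-Gordon, or Frenkel-Kontorova, potential $1-\cos x$ and the Morse potential $\frac12(1-e^{-x})^2$ of the {\sc Peyrard-Bishop} model of DNA \cite{PB}. Both are \emph{soft}: the frequency of a single oscillator decreases with the amplitude, so that breathers are sought below the band. In the sine-Gordon case only odd harmonics are involved, and the natural region of existence is
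\begin{equation}\label{region}
\omega<1,\qquad 3\omega>\omega_+,
\end{equation}
which is nonempty precisely when $\kappa<2/d$. For $d=1$, numerical continuation does produce breathers up to the resonance $3\omega=\omega_+$ (cf.\ \cite{MA96,CCCK}).

The available proofs only reach thin neighbourhoods of the boundary of \eqref{region}. In 1994 {\sc MacKay-Aubry} \cite{MA} obtained breathers for $\kappa$ sufficiently small, depending on $\omega$, by continuation from the uncoupled lattice. Other solutions at small coupling were found by {\sc James-Pelinovsky} \cite{JP} and {\sc Pelinovsky-Penati-Paleari} \cite{PPP}. Breathers of small amplitude, with $\omega$ close to an edge of the band, were constructed by {\sc James-S\'anchez-Rey-Cuevas} \cite{JSC} for $d=1$ and by {\sc Bambusi-Paleari-Penati} \cite{BPP} for $d\le2$. The comparison argument of \cite{HC} also concerns the band edges, and it rests on the ansatz $q_n(t)=\phi_nf(t)$. Schauder's theorem has been proposed as another route \cite{H,HK}; in \cite{HK} it is applied on a ball containing the equilibrium, so that the resulting fixed point need not be a breather. Global results are known from variational methods, for \emph{hard} breathers above the band by {\sc Aubry-Kopidakis-Kadelburg} \cite{AKK}, and for lattices with superquadratic nonlinearities (see {\sc Pankov} \cite{P05,P06}). To our knowledge, it has remained open whether sine-Gordon or Morse breathers exist away from the perturbative regimes.

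\vskip2pt
This paper has two aims.

\vskip2pt
The first is to answer the question for the sine-Gordon lattice. In Corollary~\ref{cor-sg} we prove that, for \emph{every} $d\geq 1$ and \emph{every} $\kappa<2/d$, breathers exist for an open set of frequencies of full measure in the whole interval \eqref{region}, and that they form analytic families. The action functional is strongly indefinite, and $2V(x)-xV'(x)$ changes sign, so that the usual way of bounding Palais-Smale sequences is not available. However, the functional is monotone in $\omega^2$. We estimate a minimax level on periodic lattices, uniformly in their size, and then use the \emph{monotonicity trick} of {\sc Struwe} \cite{S} and {\sc Jeanjean} \cite{J} (see \cite{SZ} for indefinite problems). For almost every $\omega$, the derivative of the level bounds the total kinetic energy, which prevents the solutions from spreading over the lattice. The use of Fatou's lemma to apply the trick to a sequence of approximating problems is borrowed from {\sc Cheng-Zhou} \cite{CZ}, and periodic approximations are used as in \cite{P06}.

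\vskip2pt
The second aim is to treat non-even potentials. For the Morse potential $V(x)-x^2/2$ changes sign, and the linking geometry of {\sc Benci-Rabinowitz} \cite{BR} is lost. We replace the negative eigenspace by a nonlinear set, described through the maxima and minima of each oscillator on fractions of the period. On this set the lattice can be compared with uncoupled isochronous oscillators. In Corollary~\ref{cor-morse} we obtain Morse breathers for almost every frequency in the whole gap if $d\kappa\le 1/16$, and in an explicit part of it if $d\kappa<13/32$.

\vskip4pt
Section~\ref{prel} collects the tools, among them two inequalities for isochronous potentials. Section~\ref{res} contains the assumptions, the main result (Theorem~\ref{main}) and its consequences. The proofs occupy Section~\ref{proofs}.

\section{Some preliminary facts}\label{prel}

Throughout, $\Lambda$ denotes either $\Z^d$ or a periodic lattice $\Lambda_N:=(\Z/N\Z)^d$ with $N\ge3$. For $x\in\ell^2(\Lambda)$ we write $|x|$ for the norm, and we set $|\nabla x|^2:=\sum(x_n-x_m)^2$, the sum being over all bonds $\{n,m\}$. Then
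$$
0\le \langle-\Delta x,x\rangle=|\nabla x|^2\le 4d|x|^2 .
$$

\subsection{Tools from critical point theory and analytic geometry}
We use the quantitative deformation lemma \cite[Lemma 2.3]{W}, applied to $-f$ with $\delta=1/2$.

\begin{lemma}\label{deform}
Let $X$ be a Banach space, $f\in C^1(X,\R)$, $A\subset X$, $c\in\R$ and $\eps>0$. Suppose that $\|f'(u)\|\ge16\eps$ whenever $|f(u)-c|\le2\eps$ and ${\rm dist}(u,A)\le1$. Then there is a continuous map $\eta:[0,1]\times X\to X$ such that $\eta(0,u)=u$, the function $f(\eta(\cdot,u))$ is nondecreasing, and
$$
u\in A,\ \ f(u)\ge c-\eps\quad\Longrightarrow\quad f(\eta(1,u))\ge c+\eps .
$$
\end{lemma}

\begin{lemma}\label{sard}
Let $Z$ be the zero set of a real analytic map defined on an open subset of $\R\times\R^p$. There is a null set $\mathcal N\subset\R$ such that every $(\lambda_0,z_0)\in Z$ with $\lambda_0\notin\mathcal N$ lies on an analytic curve $\lambda\mapsto(\lambda,z(\lambda))\in Z$, defined for $\lambda$ near $\lambda_0$.
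\end{lemma}

\begin{proof}
By {\L}ojasiewicz's stratification theorem (see \cite[Section 2]{BM}), $Z$ is a countable union of analytic submanifolds. Let $\mathcal N$ be the set of all critical values of the restrictions of $(\lambda,z)\mapsto\lambda$ to these submanifolds. It is null by Sard's theorem, and at a regular point the restriction has a local analytic right inverse.
\end{proof}

\subsection{Tools from isochronous oscillators}
For $\beta\ge0$ we set
$$
D_\beta:=\{x\in\R:1+\beta x>0\},\qquad W_\beta(x):=\frac{x^2}{2(1+\beta x)}\quad (x\in D_\beta),
$$
$$
m_\beta(\xi):=\frac{\beta\xi^2}{1+\sqrt{1+\beta^2\xi^2}},\qquad h_\beta(\xi):=\xi+m_\beta(\xi)\quad(\xi\in\R).
$$
The function $m_\beta$ is even, and $0\le m_\beta(\xi)\le|\xi|$. Moreover
\begin{equation}\label{r}
1+\beta h_\beta(\xi)=\beta\xi+\sqrt{1+\beta^2\xi^2},
\end{equation}
so that $h_\beta$ is an increasing diffeomorphism of $\R$ onto $D_\beta$. The potential $\frac12h_\beta^{-1}(x)^2$ is a shear of the harmonic one, and it is classical that such potentials are isochronous \cite[\S12]{LL}.

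\subsubsection{A Wirtinger inequality}
Let $v$ be a continuous function on a compact interval $J$, with range $[M-w,M+w]$. We define its \emph{centre} by
$$
b^\beta_J(v):=M-m_\beta(w).
$$
The centre lies in the range of $v$ and depends continuously on $v$ in the uniform norm. The range of $v-b_J^\beta(v)$ is $[h_\beta(-w),h_\beta(w)]\subset D_\beta$.

\begin{lemma}\label{wirt}
Let $v\in H^1(J)$ and $\xi:=h_\beta^{-1}(v-b_J^\beta(v))$. Then
$$
\int_J\xi^2\,dt\le\frac{|J|^2}{\pi^2}\int_J (v')^2\,dt .
$$
\end{lemma}

\begin{proof}
We use the Maupertuis-Jacobi argument. The range of $\xi$ is $[-w,w]$. With $\mu:=\pi/|J|$ we have $(v')^2+\mu^2(w^2-\xi^2)\ge2\mu|v'|\sqrt{w^2-\xi^2}$. Since $v$ travels from one end of its range to the other, and $m_\beta'$ is odd,
$$
\int_J|v'|\sqrt{w^2-\xi^2}\,dt\ge\int_{-w}^w\sqrt{w^2-s^2}\,(1+m_\beta'(s))\,ds=\frac{\pi w^2}{2}.
$$
Hence $\int_J(v')^2-\mu^2\int_J\xi^2\ge\mu\pi w^2-\mu^2|J|w^2=0$.
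\end{proof}

\subsubsection{Comparison with uncoupled oscillators}
We put
\begin{equation}\label{omstar}
\omega_*:=\max\big\{1+4d\kappa,\ \tfrac34+8d\kappa\big\}^{1/2}.
\end{equation}
Notice that $\omega_*=\omega_+$ when $d\kappa\le1/16$.

\begin{lemma}\label{comp}
Let $\xi\in\ell^2(\Lambda)$ and $x_n:=h_\beta(\xi_n)$. Then
$$
\sum_nW_\beta(x_n)+\frac\kappa2|\nabla x|^2\le\frac{\omega_*^2}{2}|\xi|^2 .
$$
If $\beta=0$, the same holds with $\omega_+$ in place of $\omega_*$.
\end{lemma}

\begin{proof}
The case $\beta=0$ is clear, so let $\beta>0$. Set $A_n:=\sqrt{1+\beta^2\xi_n^2}$ and
$$
g(s):=\frac{\beta^2s^2}{1+\beta^2s},\qquad s\ge0 .
$$
The function $g$ is convex and $0\le g(s)\le s$. By \eqref{r}, $r:=1+\beta x_n$ satisfies $r+1/r=2A_n$. Thus $2W_\beta(x_n)=(r+1/r-2)/\beta^2=2\xi_n^2/(A_n+1)$, and
\begin{equation}\label{site}
\xi_n^2-2W_\beta(x_n)=\frac{\beta^2\xi_n^4}{(A_n+1)^2}\ge\frac14\,g(\xi_n^2).
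\end{equation}
Given a bond $\{n,m\}$, write $\xi_n=p+\delta$, $\xi_m=p-\delta$ and $s:=p^2+\delta^2=(\xi_n^2+\xi_m^2)/2$. Then
$$
x_n-x_m=2\delta+\frac{A_n-A_m}{\beta}=2\delta+\frac{4\beta p\delta}{A_n+A_m}.
$$
The triangle inequality for the vectors $(1,\beta\xi_n)$ and $(1,-\beta\xi_m)$ gives $A_n+A_m\ge2\sqrt{1+\beta^2\delta^2}$. By the Cauchy-Schwarz inequality, the bound $\delta^2\le s$ and the convexity of $g$,
$$
(x_n-x_m)^2\le4s\Big(1+\frac{\beta^2\delta^2}{1+\beta^2\delta^2}\Big)\le4s+4g(s)\le2\big(\xi_n^2+g(\xi_n^2)+\xi_m^2+g(\xi_m^2)\big).
$$
Each site belongs to $2d$ bonds. Summing over the bonds and using \eqref{site}, we get
$$
\sum_nW_\beta(x_n)+\frac\kappa2|\nabla x|^2\le\Big(\frac12+2d\kappa\Big)|\xi|^2+\Big(2d\kappa-\frac18\Big)\sum_ng(\xi_n^2),
$$
and the claim follows from $0\le g(s)\le s$.
\end{proof}

\section{The results}\label{res}

\subsection{Assumptions}
Let $d\ge1$ and $\kappa>0$. We always assume that

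\vskip4pt\noindent
\Hyp1 $V\in C^2(\R)$, $V(0)=V'(0)=0$ and $V''(0)=1$.

\vskip4pt\noindent
In addition we fix \emph{one} of the following two hypotheses, and with it two numbers $\nu$ and $\Omega$.

\vskip4pt\noindent
\Hyp2 $V$ is even, $xV'(x)\le x^2$ for all $x$, and $\limsup_{|x|\to\infty}V(x)/x^2\le0$. In this case
$$
\nu:=3,\qquad\Omega:=\omega_+ .
$$

\noindent
\Hyp3 $xV'(x)>0$ for $x\ne0$, and there is $a>0$ such that $V'(x)/x\le(1+ax)^{-2}$ for all $x>-1/a$, $x\neq0$. In this case, with $\omega_*$ as in \eqref{omstar},
$$
\nu:=2,\qquad\Omega:=\omega_* .
$$

\subsubsection{Some comments on the assumptions}
Both hypotheses express that $V$ is soft, and $\nu$ is the first harmonic which has to lie above the band. Condition \Hyp2 holds for $1-\cos x$, $\frac12\log(1+x^2)$ and $1-e^{-x^2/2}$. It imposes no sign on $V'$ or on $2V-xV'$. Condition \Hyp3 allows a cubic term in $V$ and arbitrary growth as $x\to-\infty$.

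\begin{definition}
A \emph{breather of frequency $\omega$} is a nonconstant solution $q$ of \eqref{kg} with minimal period $2\pi/\omega$ such that, for some $C,\mu>0$,
$$
|q_n(t)|+|\dot q_n(t)|\le Ce^{-\mu|n|}\qquad\text{for all $n\in\Z^d$ and $t\in\R$}.
$$
We call it \emph{symmetric} if $q(-t)=q(t)$ and, under \Hyp2, also $q(t+\pi/\omega)=-q(t)$. A family $(q^\omega)$ of breathers is \emph{analytic} if $\omega\mapsto q^\omega(\cdot/\omega)$ is real analytic with values in $\ell^2(\Z^d;H^2(\R/2\pi\Z))$.
\end{definition}

\subsection{Statements}
Assume \Hyp1 and either \Hyp2 or \Hyp3. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $\Omega<\nu$. For almost every $\omega\in(\Omega/\nu,1)$, equation \eqref{kg} has a symmetric breather of frequency $\omega$. If $V$ is real analytic, there is an open set $\mathcal O\subset(\Omega/\nu,1)$ of full measure, each point of which has a neighbourhood carrying an analytic family $(q^\omega)$ of symmetric breathers, $q^\omega$ having frequency $\omega$.
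\end{theorem}

The minimality of the period relies on a nonexistence result.

\begin{theorem}\label{nohard}
Equation \eqref{kg} has no symmetric breather of frequency $\omega>\Omega$.
\end{theorem}

For the two models of the introduction we obtain the following statements.

\begin{corollary}\label{cor-sg}
Let $d\ge1$ and $0<\kappa<2/d$. The discrete sine-Gordon equation
$$
\ddot q_n+\sin q_n=\kappa(\Delta q)_n,\qquad n\in\Z^d,
$$
has a breather of frequency $\omega$ for every $\omega$ in an open subset of full measure of the interval $\big(\frac13\sqrt{1+4d\kappa},\,1\big)$. Locally in this set, the breathers can be chosen to form analytic families.
\end{corollary}

\begin{corollary}\label{cor-morse}
Let $d\geq1$, $0<d\kappa<13/32$ and $V(x)=\frac12(1-e^{-x})^2$. The conclusions of Corollary~\ref{cor-sg} hold for \eqref{kg} in the interval $(\omega_*/2,1)$. If $d\kappa\le1/16$, this interval is the whole gap $(\omega_+/2,1)$, and there is no symmetric breather with frequency above the phonon band.
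\end{corollary}

The range of couplings in Corollary~\ref{cor-sg} is the largest one compatible with non-resonance. Indeed, if $\kappa\ge2/d$, then $\omega_+\ge3$ and every $\omega<1$ has an odd multiple in the band. As for Corollary~\ref{cor-morse}, the parameters used for DNA in \cite{DPB} correspond to $d=1$ and $\kappa\approx0.04$, so that the whole gap is covered.

\begin{remark}
We do not know whether the exceptional null set of frequencies is empty. For the Morse lattice with $d\kappa>1/16$, the non-resonant frequencies below $\omega_*/2$ are not covered. Nothing is claimed about the stability of the breathers, or about their belonging to the branch of \cite{MA}.
\end{remark}

\section{Proof of the results}\label{proofs}

With $\lambda:=\omega^2$ and $q(t)=u(\omega t)$, we look for $2\pi$-periodic solutions of
\begin{equation}\label{eq}
\lambda u_n''+V'(u_n)=\kappa(\Delta u)_n,\qquad n\in\Lambda .
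\end{equation}
For $s=0,1,2$, let $X^s(\Lambda)$ be the space of the functions $u\in\ell^2(\Lambda;H^s(\R/2\pi\Z))$ which are even in $t$ and, under \Hyp2, also satisfy $u(t+\pi)=-u(t)$. Their Fourier series involve $\cos kt$ with $k=0,1,2,\dots$ under \Hyp3, and with $k$ odd under \Hyp2. We write
$$
\|u\|_0^2:=\int_0^\pi|u|^2dt,\qquad K(u):=\frac12\int_0^\pi|u'|^2dt,\qquad\|u\|_1^2:=\|u\|_0^2+2K(u).
$$
Note that $\sum_n\max_tu_n(t)^2\le C\|u\|_1^2$, with an absolute constant $C$.

We set $\beta:=0$ under \Hyp2 and $\beta:=4a/3$ under \Hyp3.

\begin{lemma}\label{pot}
We have $V\le W_\beta$ on $D_\beta$, and for every $\eps>0$ there is $C_\eps>0$ such that $V(x)\le\eps x^2+C_\eps$ on $D_\beta$. Under \Hyp3, moreover,
\begin{equation}\label{fitz}
(2x-y)V'(y)\le2W_{2a}(x)\qquad\text{for all $x\in D_{2a}$ and $y\in\R$}.
\end{equation}
\end{lemma}

\begin{proof}
Under \Hyp2 the claims are immediate. Assume \Hyp3, let $x\in D_\beta\setminus\{0\}$ and put $v:=ax>-3/4$. Then
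$$
\frac{W_\beta'(x)}{x}=\frac{1+2v/3}{(1+4v/3)^2}\ge\frac1{(1+v)^2}\ge\frac{V'(x)}x,
$$
because $(1+2v/3)(1+v)^2-(1+4v/3)^2=v^2(5/9+2v/3)\ge0$. Integration from $0$ gives $V\le W_\beta$. The second claim follows, since $V$ is continuous on $[-1/\beta,\infty)$ and $W_\beta$ grows linearly at $+\infty$.

If $y(2x-y)\le0$, the left-hand side of \eqref{fitz} is nonpositive. Otherwise $y$ lies strictly between $0$ and $2x$. Hence $1+ay>0$, and the left-hand side is at most $y(2x-y)/(1+ay)^2$. Now \eqref{fitz} follows from the identity
\[
x^2(1+ay)^2-y(2x-y)(1+2ax)=(x-y-axy)^2 .\qedhere
\]
\end{proof}

We first establish some properties that all solutions share.

\begin{lemma}\label{period}
Let $\lambda>0$ and let $u\in X^2(\Z^d)\setminus\{0\}$ solve \eqref{eq}. If $u$ is $2\pi/k$-periodic for an integer $k\ge1$, then $k^2\lambda\le\Omega^2$. In particular, if $\lambda>\Omega^2/\nu^2$, then $u$ is nonconstant and has minimal period $2\pi$.
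\end{lemma}

\begin{proof}
Assume \Hyp2. Then $k$ is odd, as otherwise $u(t)=u(t+\pi)=-u(t)$. Since $u$ has zero mean, testing \eqref{eq} with $u$ gives
$$
k^2\lambda\|u\|_0^2\le\lambda\int_0^\pi|u'|^2=\int_0^\pi\Big(\sum_nu_nV'(u_n)+\kappa|\nabla u|^2\Big)\le\omega_+^2\|u\|_0^2 .
$$
Assume \Hyp3, and let $J:=[0,\pi/k]$. By evenness and periodicity, $u'$ vanishes at both ends of $J$. Put $b_n:=b_J^{2a}(u_n)$, $x:=u-b$ and $\xi_n:=h_{2a}^{-1}(x_n)$. We have $b\in\ell^2$, since $|b_n|\le\max|u_n|$. Testing \eqref{eq} on $J$ with $u-2b=2x-u=x-b$, we find
\begin{equation}\label{virial}
\lambda\int_J|u'|^2=\int_J\Big(\sum_n(2x_n-u_n)V'(u_n)+\kappa|\nabla x|^2-\kappa|\nabla b|^2\Big).
\end{equation}
By \eqref{fitz} and Lemmas~\ref{comp} and~\ref{wirt}, used with the parameter $2a$, the right-hand side is at most
$$
\Omega^2\int_J|\xi|^2\le\frac{\Omega^2}{k^2}\int_J|u'|^2 .
$$
If $k^2\lambda>\Omega^2$, it follows that $u$ is constant in time, that is, $u=b$ and $x=0$. Then \eqref{virial} reads $\sum_nu_nV'(u_n)+\kappa|\nabla u|^2=0$, which forces $u=0$, a contradiction.

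Finally, if $u$ is constant or has a smaller period than $2\pi$, then it is $2\pi/k$-periodic for some $k\ge2$. In both cases $k\geq\nu$, whence $\lambda\le\Omega^2/\nu^2$.
\end{proof}

\begin{lemma}\label{linear}
Let $\lambda\in(\Omega^2/\nu^2,1)$. The operator $L:=\lambda\partial_t^2+1-\kappa\Delta$ is an isomorphism from $X^2(\Lambda)$ onto $X^0(\Lambda)$. There is $\delta>0$, independent of $\Lambda$, such that every nonzero solution $u\in X^2(\Lambda)$ of \eqref{eq} satisfies $\sup_{n,t}|u_n(t)|>\delta$. If $\Lambda=\Z^d$, then $u_n$ and $u_n'$ decay exponentially as $|n|\to\infty$, uniformly in $t$.
\end{lemma}

\begin{proof}
On the $k$-th harmonic, $L$ acts as $1-\lambda k^2-\kappa\Delta$. This operator is at least $1-\lambda>0$ for $k\le1$, and at most $\omega_+^2-k^2\lambda<0$ for $k\ge\nu$. No other harmonic occurs. Hence $L$ is an isomorphism and
$$
\|Lv\|_0\ge\sigma\|v\|_0,\qquad\sigma:=\min\{1-\lambda,\ \nu^2\lambda-\omega_+^2\}>0 .
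$$
Equation \eqref{eq} reads $Lu=u-V'(u)$. Choose $\delta$ such that $|x-V'(x)|\le\sigma|x|/4$ for $|x|\le\delta$. If $\sup|u_n(t)|\le\delta$, then $\sigma\|u\|_0\le\sigma\|u\|_0/4$, so that $u=0$.

For the decay we use the usual weighted estimate. Let $\mu>0$ satisfy $2d\kappa(e^\mu-1)\le\sigma/4$, and set $\varrho_n:=\exp(\mu\min\{|n|,R\})$. Then $\|L(\varrho u)-\varrho Lu\|_0\le\sigma\|\varrho u\|_0/4$. Since $\max_t|u_n|\le\delta$ for all but finitely many $n$, we also have $\|\varrho Lu\|_0\le\sigma\|\varrho u\|_0/4+C$, with $C$ independent of $R$. Thus $\|\varrho u\|_0\le2C/\sigma$. Letting $R\to\infty$, we see that $u_n$ decays exponentially in $L^2$, and by \eqref{eq} also in $H^2$, hence in $C^1$.
\end{proof}

We turn to the variational construction. Suppose that $\Omega<\nu$, and fix
$$
\Omega^2/\nu^2<\lambda_1<\lambda_2<1 .
$$
On $X_N:=X^1(\Lambda_N)$ we consider the $C^1$ functionals
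$$
f_N(\lambda;u):=\int_0^\pi P(u(t))\,dt-\lambda K(u),\qquad P(x):=\sum_{n\in\Lambda_N}V(x_n)+\frac\kappa2|\nabla x|^2 .
$$
The map $u\mapsto V'(u)-\kappa\Delta u$ preserves the symmetries which define $X_N$. Therefore the critical points of $f_N(\lambda;\cdot)$ are classical solutions of \eqref{eq} on $\Lambda_N$.

We divide $[0,\pi]$ into the intervals $J_j:=[(j-1)\pi/\nu,\,j\pi/\nu]$, $j=1,\dots,\nu$, and we set
$$
b_j(u):=\big(b^\beta_{J_j}(u_n)\big)_{n\in\Lambda_N}\in\R^{\Lambda_N}.
$$
Under \Hyp2 we have $u(\pi-t)=-u(t)$ and $\beta=0$, so that $b_2(u)=0$ and $b_3(u)=-b_1(u)$. We define a continuous map $G$ on $X_N$ and a subspace $E_N\subset X_N$ by
\begin{align*}
G&:=b_1, & E_N&:=\{y\cos t:\ y\in\R^{\Lambda_N}\} &&\text{under \Hyp2},\\
G&:=(b_1,b_2), & E_N&:=\{p+y\cos t:\ p,y\in\R^{\Lambda_N}\} &&\text{under \Hyp3}.
\end{align*}
In both cases $G$ takes values in $\R^D$, where $D:=\dim E_N$, and $G(u)=0$ implies $b_j(u)=0$ for every $j$. The next lemma provides a linking geometry which is uniform in $N$.

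\begin{lemma}\label{geom}
There are $\rho,\alpha,C_0>0$ and $\ell\geq2$ such that, for all $N>\ell$ and $\lambda\in[\lambda_1,\lambda_2]$, the following facts hold.
\begin{itemize}
\item[(i)] $f_N(\lambda;u)\ge\alpha$ on the sphere $S_N:=\{u\in E_N:\|u\|_0=\rho\}$.
\item[(ii)] $f_N(\lambda;u)\le0$ whenever $G(u)=0$.
\item[(iii)] There is $e_N\in\R^D\setminus\{0\}$ such that $f_N(\lambda;u)\le C_0$ whenever $G(u)=se_N$ with $s\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $E_N$ we have $2K(u)\le\|u\|_0^2$ and $\sup|u_n(t)|\le\|u\|_0$. Choose $\rho$ such that $V(x)\ge(1+\lambda_2)x^2/4$ for $|x|\le\rho$. Then $f_N(\lambda;u)\ge(1-\lambda_2)\rho^2/4=:\alpha$ on $S_N$.

(ii) Given $u\in X_N$, define on each $J_j$
$$
x(t):=u(t)-b_j(u),\qquad\xi_n(t):=h_\beta^{-1}(x_n(t)).
$$
Lemmas~\ref{wirt} and~\ref{comp} give
\begin{equation}\label{two}
\int_0^\pi|\xi|^2\le\frac{2}{\nu^2}K(u),\qquad\sum_nW_\beta(x_n)+\frac\kappa2|\nabla x|^2\le\frac{\Omega^2}2|\xi|^2 .
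\end{equation}
If $G(u)=0$, then $x=u$. Since $V\le W_\beta$ on $D_\beta$, we get $f_N(\lambda;u)\le(\Omega^2/\nu^2-\lambda)K(u)\le0$.

(iii) Put $\theta:=(\lambda_1-\Omega^2/\nu^2)/2$. Choose first $\eps\in(0,1)$ and then $\ell\geq 2$ such that
\begin{equation}\label{choice}
\frac{16(1+d\kappa)\eps}{\nu^2}\le\theta,\qquad 2\eps+\frac{2d\kappa}{\eps\ell}\le\frac{\theta}{2\pi^2}.
\end{equation}
Let $\varphi$ be the characteristic function of a cube $Q\subset\Lambda_N$ with $\ell^d$ sites, so that $|\nabla\varphi|^2=2d\ell^{d-1}$. We take $e_N:=\varphi$ under \Hyp2 and $e_N:=(\varphi,0)$ under \Hyp3.

Suppose that $G(u)=se_N$ with $s\ge0$. Then $u=x+s\varphi$ on $J_1$ and $u=x$ on $J_2$; under \Hyp2, $u=x-s\varphi$ on $J_3$. In all cases $u_n(t)\in D_\beta$. By Lemma~\ref{pot}, $V(u_n)\le W_\beta(x_n)$ for $n\notin Q$, while
$$
V(u_n)\le\eps u_n^2+C_\eps\le W_\beta(x_n)+2\eps x_n^2+2\eps s^2+C_\eps\qquad\text{for $n\in Q$}.
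$$
Furthermore,
$$
\frac\kappa2|\nabla u|^2\le\frac\kappa2|\nabla x|^2+2d\kappa\eps|x|^2+\frac\kappa\eps\,s^2|\nabla\varphi|^2 .
$$
As $|x|\le2|\xi|$, the second inequality in \eqref{two} yields
$$
P(u)\le\Big(\frac{\Omega^2}2+8(1+d\kappa)\eps\Big)|\xi|^2+\Big(2\eps+\frac{2d\kappa}{\eps\ell}\Big)s^2\ell^d+C_\eps\ell^d .
$$
Integrating, and using \eqref{choice} and the first inequality in \eqref{two}, we obtain
$$
f_N(\lambda;u)\le-\theta K(u)+\frac{\theta}{2\pi}s^2\ell^d+\pi C_\eps\ell^d .
$$
Now recall that the centre of a function lies in its range. Thus, for $n\in Q$, the function $u_n$ takes the value $s$ in $J_1$ and the value $0$ in $J_2$, whence $s^2\le\pi\int_0^\pi(u_n')^2$. Therefore $K(u)\ge s^2\ell^d/(2\pi)$, and (iii) holds with $C_0:=\pi C_\eps\ell^d$.
\end{proof}

For $N>\ell$, let $\Gamma_N$ be the set of continuous maps $\gamma:S_N\to X_N$ such that $G\circ\gamma$ never vanishes and $G\circ\gamma/|G\circ\gamma|$ has nonzero degree, as a map between spheres of dimension $D-1$. We define
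$$
c_N(\lambda):=\sup_{\gamma\in\Gamma_N}\,\min_{z\in S_N}f_N(\lambda;\gamma(z)).
$$
The inclusion of $S_N$ belongs to $\Gamma_N$. Indeed, under \Hyp2 we have $G(y\cos t)=3y/4$. Under \Hyp3, the components of $G(p+y\cos t)$ are $p_n\pm y_n/2-m_\beta(y_n/2)$. In both cases $G$ restricts to a homeomorphism of $E_N$ onto $\R^D$ which fixes the origin, so that the degree is $\pm1$. On the other hand, a map of nonzero degree is onto, and hence for each $\gamma\in\Gamma_N$ the image of $G\circ\gamma$ meets the ray through $e_N$. By Lemma~\ref{geom},
\begin{equation}\label{bounds}
\alpha\le c_N(\lambda)\le C_0\qquad\text{for all $N>\ell$ and $\lambda\in[\lambda_1,\lambda_2]$}.
\end{equation}
Since $K\ge0$ and $\Gamma_N$ does not depend on $\lambda$, each $c_N$ is nonincreasing. We can thus argue as in \cite{S,J}.

\begin{lemma}\label{trick}
Let $N>\ell$, and let $c_N$ be differentiable at $\lambda\in(\lambda_1,\lambda_2)$. Then there is a sequence $(u^i)\subset X_N$ such that
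$$
f_N(\lambda;u^i)\to c_N(\lambda),\qquad\|f_N'(\lambda;u^i)\|\to0,\qquad K(u^i)\le2|c_N'(\lambda)|+7 .
$$
\end{lemma}

\begin{proof}
Write $f:=f_N(\lambda;\cdot)$, $c:=c_N(\lambda)$, $M:=|c_N'(\lambda)|$ and $A:=\{u:K(u)\le M+3\}$. The function $\sqrt{2K}$ is $1$-Lipschitz for $\|\cdot\|_1$, so that $K(u)\le2M+7$ when ${\rm dist}(u,A)\le1$. If the statement fails, the hypothesis of Lemma~\ref{deform} therefore holds for some $\eps>0$. Let $\eta$ be the corresponding deformation.

Take $\tau>0$ so small that $\lambda+\tau<\lambda_2$, $(M+2)\tau<\min\{\eps,\alpha\}$ and $c_N(\lambda+\tau)\ge c-(M+1)\tau$. There is $\gamma\in\Gamma_N$ such that, for all $u\in\gamma(S_N)$,
\begin{equation}\label{low}
f(u)\ge f_N(\lambda+\tau;u)\ge c-(M+2)\tau>\max\{c-\eps,0\}.
\end{equation}
As $f$ does not decrease along $\eta$, it stays positive on $\eta([0,1]\times\gamma(S_N))$. By Lemma~\ref{geom}(ii), $G$ does not vanish on this set. The homotopy invariance of the degree shows that $\tilde\gamma:=\eta(1,\gamma(\cdot))$ belongs to $\Gamma_N$.

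Let $u\in\gamma(S_N)$. If $f(u)>c+\tau$, then $f(\eta(1,u))>c+\tau$. If $f(u)\le c+\tau$, then \eqref{low} gives
$$
K(u)=\frac{f(u)-f_N(\lambda+\tau;u)}{\tau}\le M+3,
$$
so that $u\in A$ and $f(\eta(1,u))\ge c+\eps>c+\tau$. Hence $\min f\circ\tilde\gamma>c$, which contradicts the definition of $c$.
\end{proof}

A bound on the kinetic energy controls the whole norm, uniformly in $N$.

\begin{lemma}\label{norm}
For every $B>0$ there are $N_B$ and $R_B$ such that, if $N\ge N_B$, $\lambda\in(0,1)$ and $u\in X_N$ satisfies $K(u)\le B$ and $f_N(\lambda;u)\le B$, then $\|u\|_1\le R_B$.
\end{lemma}

\begin{proof}
Since $|u(t)-u(t_0)|^2\le2\pi B$ for $t,t_0\in[0,\pi]$, it suffices to bound $|u(t_0)|$ for one $t_0$. Under \Hyp2 we have $u(\pi/2)=0$.

Under \Hyp3, the potential is monotone on each half-line, so that $V(y)\ge c_0\min\{y^2,1\}$ for some $c_0>0$. Since $\int_0^\pi P(u)\le2B$, there is $t_0$ such that $x:=u(t_0)$ satisfies $P(x)\le B$. Put $B':=B/c_0$ and $F:=\{n:|x_n|>1\}$. Then $F$ has at most $B'$ elements and $\sum_{n\notin F}x_n^2\le B'$. If $N^d>B'$, each site of $F$ is joined to a site outside $F$ by a path of at most $B'$ bonds. Along each bond, $x$ varies by at most $\sqrt{2B/\kappa}$. Therefore
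\[
|x|^2\le B'+B'\big(1+B'\sqrt{2B/\kappa}\big)^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By monotonicity and \eqref{bounds}, each $c_N$ is differentiable almost everywhere, and $\int_{\lambda_1}^{\lambda_2}|c_N'|\le C_0$. By Fatou's lemma, for almost every $\lambda\in(\lambda_1,\lambda_2)$ all the functions $c_N$ are differentiable at $\lambda$ and
$$
\liminf_{N\to\infty}|c_N'(\lambda)|<\infty .
$$
Fix such a $\lambda$. There are $B\ge C_0+1$ and an infinite set $\mathcal I$ of integers $N>\max\{\ell,N_B\}$ such that $2|c_N'(\lambda)|+7\le B$ for all $N\in\mathcal I$.

Let $N\in\mathcal I$, and let $(u^i)$ be the sequence given by Lemma~\ref{trick}. By Lemma~\ref{norm}, $\|u^i\|_1\le R_B$ for large $i$. As $\Lambda_N$ is finite, a subsequence converges weakly in $X_N$, and uniformly, to some $u^N$. From
$$
\big(f_N'(\lambda;u^i)-f_N'(\lambda;u^N)\big)(u^i-u^N)\to0
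$$
we deduce that $K(u^i-u^N)\to0$, so that the convergence is strong. Thus $u^N$ solves \eqref{eq} on $\Lambda_N$, with
$$
\|u^N\|_1\le R_B,\qquad f_N(\lambda;u^N)=c_N(\lambda)\ge\alpha .
$$
In particular $u^N\ne0$. By Lemma~\ref{linear}, after a translation of the lattice we may assume that $\max_t|u_0^N(t)|>\delta$.

We now regard $u^N$ as an $N$-periodic solution on $\Z^d$. The functions $u_n^N$ are uniformly bounded, and by \eqref{eq} so are their second derivatives. By a diagonal argument, along a subsequence of $\mathcal I$ each $u_n^N$ converges in $C^1$, and then in $C^2$, to a function $u_n$. The limit $u$ solves \eqref{eq} on $\Z^d$, has the required symmetries, and satisfies $\max_t|u_0(t)|\ge\delta$. Any finite subset of $\Z^d$ injects into $\Lambda_N$ for large $N$, so that $\|u\|_1\le R_B$. By the equation, $u\in X^2(\Z^d)$. Lemmas~\ref{period} and~\ref{linear} show that $q(t):=u(\omega t)$ is a symmetric breather of frequency $\omega=\sqrt\lambda$. Since $\lambda_1$ and $\lambda_2$ are arbitrary, the first assertion is proved.

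Suppose now that $V$ is real analytic, and consider
$$
\Phi:(\Omega^2/\nu^2,1)\times X^2(\Z^d)\to X^0(\Z^d),\qquad\Phi(\lambda,u):=\lambda u''+V'(u)-\kappa\Delta u .
$$
The elements of $X^2(\Z^d)$ are bounded functions of $(n,t)$. Moreover $V'$ extends holomorphically to a neighbourhood of any compact interval, and $V'(0)=0$. Hence $\Phi$ is analytic. We have $D_u\Phi(\lambda,u)=L+(V''(u)-1)$. Since $\max_t|V''(u_n)-1|\to0$ as $|n|\to\infty$, the second term is a compact operator from $X^2$ to $X^0$. By Lemma~\ref{linear}, $D_u\Phi$ is Fredholm of index zero.

Let $\mathcal Z$ be the set of zeros $(\lambda,u)$ of $\Phi$ with $u\ne0$. By the analytic Lyapunov-Schmidt reduction \cite[Chapter 8]{BT}, each point of $\mathcal Z$ has a neighbourhood in $\mathcal Z$ of the form $\{(\lambda,\Psi(\lambda,z)):(\lambda,z)\in Z\}$, where $\Psi$ is analytic and $Z$ is as in Lemma~\ref{sard}. By separability, countably many such neighbourhoods cover $\mathcal Z$. Therefore there is a null set $\mathcal N$ such that every $(\lambda_0,u)\in\mathcal Z$ with $\lambda_0\notin\mathcal N$ lies on an analytic curve $\lambda\mapsto(\lambda,u^\lambda)\in\mathcal Z$.

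Let $\mathcal O$ be the set of all $\omega\in(\Omega/\nu,1)$ such that a curve of this kind is defined near $\omega^2$. It is open by definition, and it has full measure by the first assertion. By Lemmas~\ref{period} and~\ref{linear}, every point of such a curve is a symmetric breather of frequency $\sqrt\lambda$. \qed

\subsection{Proof of Theorem~\ref{nohard}}
A symmetric breather of frequency $\omega$ gives a nonzero solution $u\in X^2(\Z^d)$ of \eqref{eq} with $\lambda=\omega^2$. Lemma~\ref{period} with $k=1$ yields $\omega\le\Omega$. \qed

\subsection{Proof of Corollary~\ref{cor-sg}}
The potential $1-\cos x$ is analytic, even and bounded, and $x\sin x\le x^2$. Thus \Hyp1 and \Hyp2 hold. The condition $\omega_+<3$ is equivalent to $\kappa<2/d$, so Theorem~\ref{main} applies. \qed

\subsection{Proof of Corollary~\ref{cor-morse}}
The Morse potential is analytic and satisfies \Hyp1. We check \Hyp3 with $a=3/4$. We have
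$$
\frac{V'(x)}x=e^{-3x/2}\,\frac{\sinh(x/2)}{x/2}>0 .
$$
With $v:=3x/4$, the required inequality becomes
$$
\psi(v):=2v-2\log(1+v)-\log\frac{\sinh(2v/3)}{2v/3}\ge0\qquad\text{for $v>-1$}.
$$
Here $\psi(0)=0$ and
$$
\psi'(v)=\frac{2v}{1+v}-\frac23\,\mathcal L\Big(\frac{2v}3\Big),\qquad\mathcal L(y):=\coth y-\frac1y .
$$
The Langevin function $\mathcal L$ is odd, and $0\le\mathcal L(y)\le\min\{y/3,1\}$ for $y>0$. Consequently $\psi'(v)\le2v+4|v|/27<0$ on $(-1,0)$, $\psi'(v)\ge v-4v/27>0$ on $(0,1]$, and $\psi'(v)\ge1-2/3>0$ on $[1,\infty)$. Hence $\psi\ge0$.

Finally, $\omega_*<2$ if and only if $d\kappa<13/32$, and $\omega_*=\omega_+$ if $d\kappa\le1/16$. The conclusions follow from Theorems~\ref{main} and~\ref{nohard}. \qed

\end{document}
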